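\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bL}{\mathbb L}
\newcommand{\bA}{\mathbb A}
\newcommand{\bT}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\bK}{\mathbb K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Particle representations for stochastic Dirichlet problems:\\ arbitrary damping and optimal uniqueness classes}
\author{Claude}
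\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crisan, Janjigian and Kurtz represented the solution of a stochastic reaction--diffusion equation with Dirichlet data by an infinite system of weighted reflecting diffusions. They required additive noise and a reaction term $vG(v,x)$ of at most cubic growth, and they proved uniqueness for two weak equations among processes with Gaussian moments. Under the same assumptions on the diffusion, we prove existence and uniqueness for the particle system for every locally Lipschitz $G$ that is bounded above, and we allow multiplicative noise. The density is bounded and continuous and attains continuous boundary data pointwise. Boundary regularity of the time-reversed diffusion, previously a hypothesis, always holds. One weak equation has a unique solution without any moment assumption. For the other, an Orlicz class $L^\Phi$ is a uniqueness class for all permitted coefficients if and only if $\limsup_{r\to\infty}\log\Phi(r)/\log r>1$. In particular, uniqueness holds in $L^p$ for $p>1$ and can fail in $L^1$ and in $L\log L$.
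\end{abstract}

\section{Introduction}

This paper concerns weighted particle representations of the problem
\begin{equation}\label{spde}
dv=\bigl(\bL^*v+vG(v,x)+b(x)\bigr)dt+\rho(v,x)\,dW,\qquad v(0)=h,\qquad v|_{\partial D}=g,
\end{equation}
in a bounded domain $D\subset\R^d$. Here $\bL$ is the differential operator of a reflecting diffusion with stationary distribution $\pi$, $\bL^*$ is its formal adjoint in $L^2(\pi)$, and $W$ is a Gaussian white noise on an auxiliary space. The choice $\bL=\Delta$, $G=1-v^2$ gives a stochastic Allen--Cahn equation.

Kurtz and Xiong \cite{KX} represented solutions of nonlinear stochastic partial differential equations as weighted empirical measures of infinite exchangeable systems,
\[
v(t,x)\pi(dx)=\lim_{n\to\infty}\frac1n\sum_{i=1}^nA_i(t)\delta_{X_i(t)}(dx).
\]
Crisan, Janjigian and Kurtz \cite{CJK} built Dirichlet data into this scheme. In their model the $X_i$ are independent stationary reflecting diffusions, and the weight $A_i$ is reset to $g(X_i)$ at every visit to $\partial D$. They assume that $\rho$ does not depend on $v$, that $G$ is bounded above, and that
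\begin{equation}\label{old}
|G(r,x)|\le C(1+r^2),\qquad |G(r,x)-G(r',x)|\le C(1+|r|+|r'|)|r-r'|.
\end{equation}
They prove that the particle system has a unique solution, and that its density is the only solution of two weak forms of \eqref{spde} with $\sup_{t\le T}\E\int e^{\epsilon_Tv(t,x)^2}\pi(dx)<\infty$ (Theorems 2.13, 2.16 and 2.18 of \cite{CJK}). For one weak form they also assume that $C^2$ functions form a core for the absorbed diffusion. The boundary condition is obtained in an averaged sense, under a regularity hypothesis on the time-reversed diffusion. Their argument balances Gaussian tails against the growth in \eqref{old}, so it stops at cubic reaction terms. We know of no later work that relaxes these hypotheses.

We remove \eqref{old}, the Gaussian moments, the core hypothesis and the hypothesis on the time reversal, and we let $\rho$ depend on $v$. Reaction terms such as $v-v^5$ and $-ve^{v^2}\sin^2v$ are covered. We also show that $v$ is bounded and continuous, and that the boundary condition holds pointwise. For the weak form with $C^2$ test functions, uniqueness among all integrable solutions turns out to be false in general, and we determine exactly which Orlicz conditions restore it.

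For smooth operators, the equation \eqref{spde} itself has a well-developed theory of mild solutions. Cerrai \cite{Cer} treats polynomial dissipative drifts, Salins \cite{Sal} treats drifts of Osgood growth, and Marinelli \cite{Mar} treats arbitrary monotone drifts with additive noise when the stochastic convolution is assumed bounded. These works do not concern the particle system, and they do not cover the present operator. The coefficients of $\bL$ and the direction of reflection are only continuous, and no regularity of $\bL^*$ is available in advance.

Our main tool is a bound for the kernel of the absorbed diffusion with respect to $\pi$. By a chaining argument, it implies that conditioning a particle on its present location has a bounded effect on the moments of its weight. This gives a supremum bound for every solution, after which the growth of $G$ plays no role. Bounds relative to an adjoint solution go back to Bauman \cite{Bau}, Fabes and Stroock \cite{FS} and, for heat kernels in the whole space, Escauriaza \cite{Esc}. Our example of nonuniqueness adapts the construction of Jin, Maz'ya and Van Schaftingen \cite{JMV} for elliptic equations in divergence form. Related integrability questions for stationary equations in double divergence form are studied in \cite{BS}.

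As in \cite{CJK}, the noise has finite variance at each point of $D$. Noise that is white in $x$ is not covered, because the weights are then undefined.

\section{Standing conditions and main theorems}\label{s:main}

The assumptions on the locations are those of \cite[Condition 2.1]{CJK}.

\begin{condition}\label{c:diff}
$D$ is a bounded connected open set of class $C^2$ with inner unit normal $n_D$. The coefficients $\sigma$, $c$, $\eta$ are continuous, $a=\sigma\sigma^T$ is positive definite on $\overline D$, and $\eta\cdot n_D>0$ on $\partial D$. For each initial distribution, the equation
\begin{equation}\label{sk}
X(t)=X(0)+\int_0^t\sigma(X(s))dB(s)+\int_0^tc(X(s))ds+\int_0^t\eta(X(s))dL(s)
\end{equation}
has a $\overline D$-valued solution, unique in law. Here $B$ is a Brownian motion, and $L$ is continuous, nondecreasing, and grows only when $X\in\partial D$.
\end{condition}

Put $\bL=\frac12\sum a_{ij}\partial_i\partial_j+c\cdot\nabla$. We take the following facts from \cite[Sections 2 and 4]{CJK}. The process $X$ is Feller and strong Markov. It has a stationary distribution $\pi$, which we fix; its support is $\overline D$, and $\pi(\partial D)=0$. There is a finite measure $\beta$ on $\partial D$ such that the stationary process satisfies
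\begin{equation}\label{beta}
\E\int_0^t\psi(X(s),s)dL(s)=\int_0^t\int_{\partial D}\psi(x,s)\beta(dx)ds
\end{equation}
for bounded Borel $\psi$. Let $\bT(t)$ and $\bA$ be the semigroup and generator of $X$ on $C(\overline D)$. We write $\ip\phi\psi=\int\phi\psi\,d\pi$ and $\|\cdot\|_p$ for the norm of $L^p(\pi)$. The spaces $L^p(D)$ and $W^{2,p}(D)$ refer to Lebesgue measure.

Let $W$ be white noise on $\mathbb U\times[0,\infty)$ with covariance measure $\mu(du)ds$, where $\mathbb U$ is Polish and $\mu$ is $\sigma$-finite. We regard $W$ as a cylindrical Brownian motion on $L^2(\mu)$ relative to a filtration $\{\cF_t\}$ satisfying the usual conditions. The filtration may be larger than that of $W$, so the compatible processes of \cite{CJK} are included. Put $\cF=\bigvee_t\cF_t$. A \emph{field} is a function of $(t,\omega,x)$ that is measurable for the product of the $\{\cF_t\}$-progressive $\sigma$-algebra and the Borel sets of $\overline D$.

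\begin{condition}\label{c:coef}
The functions $g,h,b$ are bounded and Borel. The maps $G:\R\times\overline D\to\R$ and $\rho:\R\times\overline D\to L^2(\mu)$ are Borel and bounded on bounded sets. Moreover:
\begin{itemize}
\item[a)] $f(r,x)=rG(r,x)+b(x)$ and $\rho(r,x)$ are Lipschitz in $r$ on bounded intervals, uniformly in $x$.
\item[b)] For some $K\ge0$, $G(r,x)\le K$ and $|\rho(r,x)|\le K(1+|r|)$.
\end{itemize}
\end{condition}

Both conditions are in force unless we say otherwise. We abbreviate $x\mapsto G(v(s,x),x)$ to $G(v(s))$, and likewise for $f$ and $\rho$.

Let $(X_i,B_i,L_i)$ be independent stationary solutions of \eqref{sk} with marginal law $\pi$, independent of $\cF$. Put
\[
\tau_i(t)=0\vee\sup\{s\le t:X_i(s)\in\partial D\},\qquad
\xi_i(t)=g(X_i(\tau_i(t)))\one_{\{\tau_i(t)>0\}}+h(X_i(0))\one_{\{\tau_i(t)=0\}}.
\]
With $H_i(t)=\int_0^t\rho(v(s,X_i(s)),X_i(s))dW(s)$, the particle system is
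\begin{align}
A_i(t)&=\xi_i(t)+\int_{\tau_i(t)}^t\bigl[G(v(s,X_i(s)),X_i(s))A_i(s)+b(X_i(s))\bigr]ds+H_i(t)-H_i(\tau_i(t)),\label{sys}\\
\ip\phi{v(t)}&=\lim_{n\to\infty}\frac1n\sum_{i=1}^nA_i(t)\phi(X_i(t)).\label{rep}
\end{align}

\begin{definition}
A \emph{solution of the particle system} consists of weights $A_i$ and an $L^1(\pi)$-valued field $v$, its \emph{density}, with two properties. First, almost surely and for all $t$ and $i$, the integrals $\int_0^t|G(v(s,X_i(s)),X_i(s))|ds$ and $\int_0^t\|\rho(v(s))\|_2^2ds$ are finite and \eqref{sys} holds. Second, \eqref{rep} holds almost surely for each $t$ and each bounded Borel $\phi$.
\end{definition}

The requirement on $\rho(v)$ is automatic if $\rho$ is bounded, in particular in the setting of \cite{CJK}. The first theorem is proved in Section \ref{s:sys}.

\begin{theorem}\label{t:sys}
The particle system has a solution, unique up to modification. Its density $v$ is adapted to the augmented filtration of $W$ and has a version with continuous paths in $L^1(\pi)$. For all $p,T<\infty$,
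\[
\E\sup_{t\le T}\|v(t)\|_\infty^p<\infty.
\]
If $\rho$ is bounded, then $\E\exp(\epsilon_T\sup_{t\le T}\|v(t)\|^2_\infty)<\infty$ for some $\epsilon_T>0$.
\end{theorem}

Let $X^*$ be the time reversal of the stationary process, $\gamma^*$ its hitting time of $\partial D$, and $\E_x^*$ the expectation given $X^*(0)=x$. The next theorem is proved in Section \ref{s:bdry}. Its first part shows that Condition 4.5 of \cite{CJK} always holds, off the $\pi$-null set on which $\E^*_x$ is arbitrary.

\begin{theorem}\label{t:bdry}
\begin{itemize}
\item[a)] There are $C,\alpha>0$ such that, for $\pi$-almost every $x$,
\[
\E^*_x\bigl[\gamma^*\wedge1+|X^*(\gamma^*)-x|\bigr]\le C\operatorname{dist}(x,\partial D)^\alpha.
\]
\item[b)] The density $v$ has a version that is continuous on $(0,\infty)\times D$. If $g$ is continuous, this version extends continuously to $(0,\infty)\times\overline D$, and $v(t,x)=g(x)$ for all $t>0$ and $x\in\partial D$.
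\end{itemize}
\end{theorem}

We turn to the weak equations. Call a field $v$ \emph{admissible} if
\begin{equation}\label{adm}
\int_0^T\bigl(\|v(s)\|_1+\|f(v(s))\|_1+\|\rho(v(s))\|_2^2\bigr)ds<\infty\quad\text{a.s. for every }T.
\end{equation}
For bounded $\rho$ this says only that $v$ and the reaction term are integrable. Uniqueness for the weak equations is understood up to $dt\times P\times\pi$-null sets. We write $\partial$ for the time derivative and $\varphi(s)=\varphi(\cdot,s)$.

The first weak equation of \cite{CJK} is
\begin{equation}\label{w1}
\begin{split}
\ip{\varphi(t)}{v(t)}={}&\ip{\varphi(0)}h+\int_0^t\ip{(\bL+\partial)\varphi(s)}{v(s)}ds+\int_0^t\ip{\varphi(s)}{f(v(s))}ds\\
&+\int_0^t\ip{\varphi(s)}{\rho(v(s))}dW(s)+\int_0^t\int_{\partial D}g\,\eta\cdot\nabla\varphi(s)\,d\beta\,ds.
\end{split}
\end{equation}
It is to hold almost surely for almost every $t$, for each $\varphi\in C^{2,1}(\overline D\times[0,\infty))$ that vanishes on $\partial D\times[0,\infty)$. Let $\bA^0$ be the generator on $C_0(D)$ of $X$ killed at $\gamma=\inf\{t\ge0:X(t)\in\partial D\}$. The \emph{core hypothesis} of \cite{CJK} is that $\{\varphi\in C^2(\overline D):\varphi=\bL\varphi=0\text{ on }\partial D\}$ is a core for $\bA^0$.

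Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and not identically zero, with $\Phi(0)=0$. We say that $v\in L^\Phi$ if $\int_0^T\int\Phi(|v|)d\pi\,ds<\infty$ almost surely for every $T$, and we set
\[
i(\Phi)=\limsup_{r\to\infty}\frac{\log\Phi(r)}{\log r}\ \ge1.
\]

\begin{theorem}\label{t:w1}
The density of Theorem \ref{t:sys} solves \eqref{w1}.
\begin{itemize}
\item[a)] If $i(\Phi)>1$, it is the only admissible solution in $L^\Phi$.
\item[b)] Under the core hypothesis, it is the only admissible solution.
\item[c)] Let $i(\Phi)=1$ and $d\ge2$. There is a diffusion in the unit ball, with $c=0$ and normal reflection, that satisfies Condition \ref{c:diff} and has the following property. Whenever $G=0$ and $\rho$ does not depend on $r$, equation \eqref{w1} has infinitely many admissible solutions in $L^\Phi$ with continuous paths in $L^1(\pi)$.
\end{itemize}
\end{theorem}

\begin{remark}
If $|f(r,x)|\ge|r|^{1+\epsilon}$ for large $|r|$, as for the Allen--Cahn equation, then part a) applies to every admissible field. Parts b) and c) show that the core hypothesis does not follow from Condition \ref{c:diff}.
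\end{remark}

For the second weak equation, let $\mathcal T$ consist of the functions $\varphi$ on $\overline D\times[0,\infty)$ that vanish for large $t$, have $\varphi(t)\in\cD(\bA)$ for all $t$, and have $\varphi$, $\partial\varphi$ and $\bA\varphi$ continuous. Put $\widetilde\varphi(x,s)=\varphi(x,s)-\E_x\varphi(X(\gamma),s+\gamma)$ and
\[
u_0(t,x)=\E^*_x\bigl[g(X^*(\gamma^*))\one_{\{\gamma^*<t\}}+h(X^*(t))\one_{\{\gamma^*\ge t\}}\bigr].
\]
The equation requires that, almost surely for each $\varphi\in\mathcal T$,
\begin{equation}\label{w2}
\begin{split}
0={}&\int_0^\infty\ip{(\bA+\partial)\varphi(s)}{v(s)-u_0(s)}ds+\int_0^\infty\ip{\widetilde\varphi(s)}{f(v(s))}ds\\
&+\int_0^\infty\ip{\widetilde\varphi(s)}{\rho(v(s))}dW(s).
\end{split}
\end{equation}

\begin{theorem}\label{t:w2}
The density of Theorem \ref{t:sys} is the only admissible solution of \eqref{w2}.
\end{theorem}

Theorems \ref{t:w1} and \ref{t:w2} are proved in Section \ref{s:weak}.

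The upper bound on $G$ cannot simply be dropped. Call a field \emph{locally bounded} if, almost surely, it is essentially bounded on $[0,T]\times D$ for every $T$. Within this class the threshold is Osgood's condition, as it is for smooth operators \cite{FBG,Sal}.

\begin{proposition}\label{p:osg}
Let $\kappa:[0,\infty)\to[1,\infty)$ be nondecreasing and locally Lipschitz. Replace Condition \ref{c:coef}b) by the assumptions that $\rho$ is bounded and $G(r,x)\le\kappa(|r|)$. If $\int_1^\infty dr/(r\kappa(r))=\infty$, then the particle system, \eqref{w1} and \eqref{w2} each have exactly one locally bounded solution $v$, the same for all three. If the integral is finite, there are data for which no locally bounded solution exists.
\end{proposition}

\section{Estimates for the location process}\label{s:loc}

From now on we drop the index $i$. The process $X$ is stationary under $P$ and starts from $x$ under $P_x$. Its filtration $\{\cF^X_t\}$ includes $B$ and $L$. Put
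\[
\bT^0(t)\phi(x)=\E_x[\phi(X(t));\gamma>t],\qquad \bK\phi=\int_0^\infty\bT^0(t)\phi\,dt.
\]
The results on partial differential equations that we use are listed in Appendix \ref{a:pde}.

Choose $r_1\le\frac12$ so that the signed distance to $\partial D$ is $C^2$ within distance $3r_1$ of $\partial D$. Let $\delta=\chi(\operatorname{dist}(\cdot,\partial D))$, where $\chi$ is smooth and nondecreasing, $\chi(s)\le s$ with equality for $s\le r_1$, and $\chi$ is constant on $[2r_1,\infty)$. Then $\delta\in C^2(\overline D)$ and $0\le\delta\le1$. Put $\theta_R=\inf\{t:\delta(X(t))\ge R\}$.

\begin{lemma}\label{l:bar}
There is $r_0\in(0,r_1)$ such that, for $0<R\le r_0$ and $\delta(x)\le R$,
\[
\E_x\theta_R\le CR^2,\qquad\E_x\sup_{t\le\theta_R}|X(t)-x|\le CR,\qquad P_x\{\gamma<\theta_R\}\ge(1-\delta(x)/R)^2.
\]
Moreover, $P_x\{\gamma>t\}\le C\delta(x)/\sqrt t$ for all $x$ and $0<t\le1$.
\end{lemma}

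\begin{proof}
Let $a\ge2\lambda I$ with $\lambda>0$. If $r_0$ is small, then $\bL(\delta^2)\ge\lambda$ and $\bL((R-\delta)^2)\ge\lambda$ on $\{\delta\le R\}$. It\^o's formula for $\delta^2$ has no boundary term and gives the first bound. It\^o's formula for $\delta$ then gives $\E_xL(\theta_R)\le CR$, and the second bound follows from \eqref{sk} and Doob's inequality. Stopping $R^2-(R-\delta(X))^2$ at $\gamma\wedge\theta_R$ gives
\[
R^2P_x\{\theta_R<\gamma\}+\lambda\E_x[\gamma\wedge\theta_R]\le R^2-(R-\delta(x))^2\le2R\delta(x).
\]
This proves the third bound and, with $R=r_0\sqrt t$, the last one.
\end{proof}

For $0<\epsilon<r_1$, let $s_1=\gamma$, let $s_k'$ be the first time after $s_k$ at which $\delta(X)=\epsilon$, and let $s_{k+1}$ be the next visit to $\partial D$. If $\phi\ge0$ is bounded and vanishes on $\{\delta\le\epsilon\}$, then $\phi(X)$ vanishes on each $[s_k,s_k']$. The strong Markov property therefore gives
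\begin{equation}\label{up}
\Bigl|\,T\ip\phi1-\sum_k\E\bigl[\bK\phi(X(s'_k));s_k'\le T\bigr]\Bigr|\le\sup_D\bK\phi .
\end{equation}
Indeed, the difference is the expected integral of $\phi(X)$ over $[0,s_1]$ minus that over the interval from $T$ to the next boundary visit.

\begin{lemma}\label{l:pi}
For all $\phi$, $\|\phi\|_1\le C\|\phi\|_{L^{d+1}(D)}$. There is $\nu\ge1$ such that the ball $B_r(x)$ satisfies $\pi(B_r(x))\ge C^{-1}r^{2\nu}$ whenever $0<r\le\delta(x)/8$.
\end{lemma}

\begin{proof}
Let $U=\#\{k:s_k'\le1\}$. Then $\epsilon U\le\sum_k[\delta(X(s'_k\wedge1))-\delta(X(s_k\wedge1))]$, so It\^o's formula and $\E L(1)<\infty$ give $\epsilon\E U\le C$. By \eqref{c1}, $\bK\phi\le C\|\phi\|_{L^{d+1}(D)}\,\delta$. Now \eqref{up} with $T=1$ gives the first claim for $\phi$ as in \eqref{up}, with $C$ independent of $\epsilon$. Monotone convergence gives it in general.

The second claim rests on a doubling argument as in \cite{FS}. Suppose $B_{4r}(x)\subset D$, and put $z=(y-x)/(3r)$ and $\varphi(y)=(1-|z|^2)_+^k$ with $k\ge3$. Then
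\[
9r^2\bL\varphi=k(1-|z|^2)_+^{k-2}\bigl[2(k-1)z\cdot az-(1-|z|^2)(\operatorname{tr}a+6r\,c\cdot z)\bigr].
\]
For a large fixed $k$ the bracket is at least $1$ when $\frac13\le|z|\le1$. Since $\int\bL\varphi\,d\pi=0$, it follows that $\pi(B_{2r}(x))\le C\pi(B_r(x))$.

By compactness and full support, $\pi(B_{\delta(x)/8}(x))$ is bounded below on $\{\delta\ge r_1\}$. If $\delta(x)<r_1$, move along the inward normal to the point $x'$ with $\delta(x')=\frac{10}9\delta(x)\wedge r_1$. Then $B_{\delta(x')/8}(x')\subset B_{\delta(x)/4}(x)$. Starting from $B_r(x)$, we thus reach a ball of mass bounded below after $O(\log(1/r))$ doublings.
\end{proof}

\begin{lemma}\label{l:ker}
For Borel $\phi\ge0$ and $0<t\le T$, $\ \sup_D\bT^0(t)\phi\le C_Tt^{-\nu}\|\phi\|_1$.
\end{lemma}

\begin{proof}
It is enough to take $T=1$ and $\phi\in C_c^\infty(D)$ with $\|\phi\|_1=1$. Put $u(t)=\bT^0(t)\phi$ and $M=\sup_{t\le1}t^\nu\sup_Du(t)<\infty$. By stationarity, $\|u(t)\|_1\le1$ for all $t$. Let $0<\epsilon<1$.

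If $\delta(x)\ge\epsilon\sqrt t$, apply the Harnack inequality \eqref{har} and Lemma \ref{l:pi} with $r=\epsilon\sqrt t/8$. This gives $u(t,x)\le C/\pi(B_r(x))\le C(\epsilon^2t)^{-\nu}$. If $\delta(x)<\epsilon\sqrt t$, Lemma \ref{l:bar} gives
\[
u(t,x)\le P_x\{\gamma>t/2\}\sup_Du(t/2)\le C\epsilon Mt^{-\nu}.
\]
Hence $M\le C\epsilon^{-2\nu}+C\epsilon M$, and we choose $\epsilon$ so that $C\epsilon\le\frac12$.
\end{proof}

Let $\bS(t)$ be the adjoint of $\bT^0(t)$ with respect to $\pi$, so that $\bS(t)\phi(x)=\E^*_x[\phi(X^*(t));\gamma^*>t]$. This is a positive contraction semigroup on each $L^p(\pi)$. It is strongly continuous on $L^2(\pi)$, because $\bT^0$ is, and hence on $L^1(\pi)$. By Lemma \ref{l:ker} and duality,
\begin{equation}\label{ultra}
\|\bS(t)\phi\|_\infty\le C_Tt^{-\nu}\|\phi\|_1,\qquad0<t\le T.
\end{equation}

Write $\E^t=\E[\,\cdot\,|\cF,X(t)]$, and let $|N|_T$ be the H\"older seminorm of order $\frac14$ of a path $N$ on $[0,T]$. The point of the next lemma is that its right side does not depend on $X(t)$.

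\begin{lemma}\label{l:chain}
Let $N$ be continuous and adapted to $\{\cF\vee\cF^X_t\}$, and let $p=8\nu$. For $0<s\le t\le T$,
\[
\E^t\sup_{\tau(t)\vee(t-s)\le r\le t}|N(t)-N(r)|\le C_T\,s^{1/8}\,\E\bigl[|N|_T^p\,\big|\,\cF\bigr]^{1/p}.
\]
\end{lemma}

\begin{proof}
If $Z\ge0$ is $\cF\vee\cF^X_{t-s}$-measurable, the Markov property gives
\begin{equation}\label{mk}
\E\bigl[Z\phi(X(t));\tau(t)\le t-s\,\big|\,\cF\bigr]=\E\bigl[Z\,\bT^0(s)\phi(X(t-s))\,\big|\,\cF\bigr].
\end{equation}
Since $X(t)$ has law $\pi$ and is independent of $\cF$, Lemma \ref{l:ker} implies
\begin{equation}\label{cond}
\E^t[Z;\tau(t)\le t-s]\le C_Ts^{-\nu}\E[Z|\cF].
\end{equation}
Put $h_k=2^{-k}s$, and let $o_k\le h_k^{1/4}|N|_T$ be the oscillation of $N$ on $[t-h_{k-1},t-h_k]$. The supremum in the lemma is at most $\sum_{k\ge1}o_k\one_{\{\tau(t)\le t-h_k\}}$. By Jensen's inequality and \eqref{cond} with $Z=o_k^p$, the $\E^t$-expectation of the $k$th term is at most
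\[
C_Th_k^{1/4-\nu/p}\,\E[|N|_T^p|\cF]^{1/p}.
\]
As $\frac14-\frac\nu p=\frac18$, summation proves the lemma.
\end{proof}

\section{Solving the weighted particle system}\label{s:sys}

As in \cite{KX,CJK}, we first study weights with given coefficients. Put $g_t(x)=\E_x^*[g(X^*(\gamma^*));\gamma^*<t]$. Then $u_0(t)=g_t+\bS(t)h$ and $u_0(t,X(t))=\E^t\xi(t)$. The function $u_0$ is bounded, and it is continuous in $L^2(\pi)$ because $P\{\gamma^*=t\}\le\pi(\partial D)=0$.

Let $F$ be a real field and $Q$ an $L^2(\mu)$-valued field with
\begin{equation}\label{FQ}
\int_0^T\bigl(\|F(s)\|_1+\|Q(s)\|_2^2\bigr)ds<\infty\quad\text{a.s. for every }T.
\end{equation}
Define
\[
\cM(F,Q)(t)=u_0(t)+\int_0^t\bS(t-s)F(s)ds+\int_0^t\bS(t-s)Q(s)dW(s).
\]
A stochastic convolution with a contraction semigroup on a Hilbert space has a continuous version \cite[Theorem 6.10]{DPZ}. We may therefore take $\cM(F,Q)$ continuous in $L^1(\pi)$.

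Put $N(t)=\int_0^tF(s,X(s))ds+\int_0^tQ(s,X(s))dW(s)$ and $N^\sharp(t)=\sup_{\tau(t)\le r\le t}|N(t)-N(r)|$. Let $q\le K$ be a field such that $q_s=q(s,X(s))$ is locally integrable. The equation
\begin{equation}\label{lin}
A(t)=\xi(t)+\int_{\tau(t)}^tq_sA(s)ds+N(t)-N(\tau(t))
\end{equation}
is a linear integral equation on each excursion from the boundary. With $\Theta(s)=\exp\int_s^tq_rdr$, its unique solution is
\begin{equation}\label{expl}
A(t)=\Theta(\tau(t))\bigl(\xi(t)+N(t)-N(\tau(t))\bigr)-\int_{\tau(t)}^tq_s\Theta(s)(N(t)-N(s))ds.
\end{equation}
Since $|q|\le2K-q$ and $\Theta'=-q_s\Theta$, we have $\int_0^t|q_s|\Theta(s)ds\le2e^{Kt}$. This gives the following variant of \cite[Lemma 3.1]{CJK}:
\begin{equation}\label{wt}
|A(t)|\le e^{Kt}\bigl(|\xi(t)|+3N^\sharp(t)\bigr).
\end{equation}

\begin{lemma}\label{l:lin}
If $q$ is bounded and \eqref{FQ} holds, then $\E^tA(t)=u(t,X(t))$, where $u$ is the pathwise unique $L^1(\pi)$-continuous solution of $u=\cM(qu+F,Q)$.
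\end{lemma}

\begin{proof}
Existence and pathwise uniqueness of $u$, on any interval $[0,T]$, follow by Picard iteration and Gronwall's inequality. By stopping $F$ and $Q$ at $\{\cF_t\}$-stopping times, we may assume that the integral in \eqref{FQ} is bounded. Then $\sup_{t\le T}|A(t)|$ is integrable by \eqref{wt}. Choose a jointly measurable $\tilde u$ with $\tilde u(t,X(t))=\E^tA(t)$.

Multiply \eqref{lin} by $\phi(X(t))$, with $\phi$ bounded. Write the integrals over $(\tau(t),t]$ as integrals over $[0,t]$ with the factor $\one_{\{\tau(t)\le s\}}$, and integrate over the law of $X$. The ordinary and stochastic Fubini theorems and the Markov property \eqref{mk} give
\begin{align*}
\ip\phi{\tilde u(t)}={}&\ip\phi{u_0(t)}+\int_0^t\ip{\bT^0(t-s)\phi}{q(s)\tilde u(s)+F(s)}ds\\
&+\int_0^t\ip{\bT^0(t-s)\phi}{Q(s)}dW(s).
\end{align*}
Gronwall's inequality for $\E\|\tilde u(t)-u(t)\|_1$ finishes the proof.
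\end{proof}

Given $v$, the weights in \eqref{sys} are determined by \eqref{expl}. Conditionally on $\cF$, the pairs $(X_i(t),A_i(t))$ are therefore independent and identically distributed. By the strong law of large numbers and its converse, \eqref{rep} is equivalent to
\begin{equation}\label{fix}
\E\bigl[|A(t)|\,\big|\,\cF\bigr]<\infty\quad\text{and}\quad\E^tA(t)=v(t,X(t))\qquad\text{a.s.}
\end{equation}

A \emph{mild solution} is an admissible field $v$ with $v=\cM(f(v),\rho(v))$. If this identity holds only almost everywhere, then its right side is a mild solution, since the integrals do not see null sets.

\begin{lemma}\label{l:sup}
Let $v$ be a mild solution or the density of a solution of the particle system. For each $T$ there is an $\cF$-measurable $\Gamma_T$ such that $\|v(t)\|_\infty\le\Gamma_T$ a.s. for each $t\le T$, and $\E\Gamma_T^p\le C_{p,T}$ for all $p$. The constants depend on $G$ and $\rho$ only through $K$. If $\rho$ is bounded, then $\E e^{\epsilon\Gamma_T^2}<\infty$ for some $\epsilon>0$.
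\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that, for $t\le T$,
\begin{equation}\label{apr}
|v(t,X(t))|\le C_T\bigl(1+\E^tH^\sharp(t)\bigr).
\end{equation}
For a density, this follows from \eqref{wt} and \eqref{fix}. For a mild solution, let $\theta$ be the time at which the integral in \eqref{adm} reaches $n$, and put
\[
q^m=G(v)\vee(-m),\qquad e^m=(G(v)-q^m)v\one_{[0,\theta)}.
\]
Before $\theta$, $v$ solves the linear equation of Lemma \ref{l:lin} with coefficients $q^m$, $b+e^m$ and $\rho(v)$. On $\{t<\theta\}$, \eqref{wt} gives \eqref{apr} with the additional term $C_T\E^t\int_0^t|e^m(s,X(s))|ds$. Since $|e^m|\le|vG(v)|\one_{[0,\theta)}$, this term tends to zero in $L^1(P)$ as $m\to\infty$. Now let $n\to\infty$.

\emph{Step 2.} Fix $k\ge1$ and put $\Psi(y)=\int_0^y(z\wedge m)^{k-1}dz$. This function is convex, grows at most linearly, and satisfies $\Psi(1)\le1$ and $\Psi(2y)\le2^k\Psi(y)$. Let $\theta$ now be the time at which $\int_0^t\|\rho(v)\|^2_2ds$ reaches $n$, and put
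\[
y(t)=\E[\Psi(v(t,X(t))^2);t<\theta].
\]
We use \eqref{apr}, Jensen's inequality, and the Burkholder--Davis--Gundy inequality for the convex function $r\mapsto\Psi(r^2)$, whose constant depends only on the doubling constant \cite{BDG}. They give
\[
y(t)\le C+C\,\E\Psi\Bigl(\int_0^{t\wedge\theta}|\rho(v(s,X(s)),X(s))|^2ds\Bigr),\qquad t\le T,
\]
with $C$ independent of $m$ and $n$. The integral has expectation at most $n$, so $y$ is bounded. Jensen's inequality in time and the linear growth of $\rho$ give $y(t)\le C+C\int_0^ty(s)ds$. Apply Gronwall's inequality and let $m,n\to\infty$. We obtain $\sup_{t\le T}\E|v(t,X(t))|^{2k}\le C_{k,T}$.

\emph{Step 3.} By Step 2, $\E|H(t)-H(s)|^p\le C_{p,T}|t-s|^{p/2}$ for all $p\ge2$. Kolmogorov's criterion gives $\E|H|_T^p\le C_{p,T}$ for all $p$. By \eqref{apr} and Lemma \ref{l:chain} with $s=t$,
\[
|v(t,X(t))|\le\Gamma_T:=C_T\Bigl(1+\E\bigl[|H|_T^{8\nu}\,\big|\,\cF\bigr]^{1/(8\nu)}\Bigr).
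\]
As $X(t)$ is independent of $\cF$, this means that $\|v(t)\|_\infty\le\Gamma_T$. The moment bounds follow from Jensen's inequality. If $\rho$ is bounded, $H$ is a Brownian motion run with a uniformly Lipschitz clock. Then $\E|H|_T^p\le(Cp)^{p/2}$, and a bound of the same form holds for $\Gamma_T$.
\end{proof}

For a field $v$, define the stopping times
\[
\zeta_n(v)=\inf\Bigl\{t:\int_0^t\pi\{|v(s)|>n\}ds>0\Bigr\}.
\]
Then $v$ is locally bounded if and only if $\zeta_n(v)\to\infty$ almost surely.

\begin{lemma}\label{l:eq}
A locally bounded field is the density of a solution of the particle system if and only if it is a modification of a mild solution. This does not require Condition \ref{c:coef}b).
\end{lemma}

\begin{proof}
Let $A$ solve \eqref{sys}. Let $A^n$ and $u^n$ be as in Lemma \ref{l:lin} with $q=G(v)\one_{\{|v|\le n\}}$, $F=b$ and $Q=\rho(v)\one_{\{|v|\le n\}}$. Then $A(t)=A^n(t)$ on the $\cF$-measurable event $\{t<\zeta_n(v)\}$. So \eqref{fix} holds for all $t$ if and only if $v(t)=u^n(t)$ a.s. on this event, for all $t$ and $n$. By pathwise uniqueness for the linear equation, this holds if and only if $v(t)=\cM(f(v),\rho(v))(t)$ a.s. for all $t$.
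\end{proof}

By Lemmas \ref{l:sup} and \ref{l:eq}, Theorem \ref{t:sys} reduces to existence and uniqueness of mild solutions. Put $\chi_n(r)=(-n)\vee(r\wedge n)$, $f_n(r,x)=f(\chi_n(r),x)$ and $\rho_n(r,x)=\rho(\chi_n(r),x)$. These coefficients are bounded and Lipschitz in $r$. Picard iteration in $L^2(P\times\pi)$ gives a mild solution $v_n$ for $(f_n,\rho_n)$, adapted to the filtration of $W$.

\subsection{Proof of uniqueness in Theorem \ref{t:sys}}\label{s:uniq}

Let $v$ be a mild solution. Before $\zeta_n(v)$ it solves the equation with coefficients $(f_n,\rho_n)$. By the It\^o isometry, the locally bounded function
\[
y(t)=\E\bigl[\|v(t)-v_n(t)\|_2^2;t<\zeta_n(v)\bigr]
\]
satisfies $y(t)\le C_{n,T}\int_0^ty(s)ds$ for $t\le T$. Hence $v=v_n$ before $\zeta_n(v)$. By Lemma \ref{l:sup}, $\zeta_n(v)\to\infty$, so $v=\lim_nv_n$. \qed

\subsection{Proof of existence in Theorem \ref{t:sys}}\label{s:exist}

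The same estimate shows that $v_m=v_n$ before $\zeta_n(v_n)$ when $m\ge n$. In particular, $\zeta_n(v_n)$ increases with $n$. We have $f_n=rG_n+b$ with
\[
G_n(r,x)=\frac{\chi_n(r)}rG(\chi_n(r),x)\le K,
\]
where $0/0=1$, and $|\rho_n|\le K(1+|r|)$. So Lemma \ref{l:sup} applies uniformly in $n$ and gives $P\{\zeta_n(v_n)<T\}\le C_T/n$. The $v_n$ therefore patch together to a mild solution on $[0,\infty)$. The stated bounds follow from Lemma \ref{l:sup}, since $\|\cdot\|_\infty$ is lower semicontinuous on $L^1(\pi)$. \qed

\subsection{Proof of Proposition \ref{p:osg}}

For locally bounded fields, each of the three formulations is equivalent to the mild one. This follows from Lemma \ref{l:eq} and the reductions in Section \ref{s:weak}, none of which uses Condition \ref{c:coef}b). Uniqueness then follows as in Section \ref{s:uniq}.

For existence, apply Lemma \ref{l:lin} to $v_n$ with $q=G_n(v_n)\wedge0$, $F=b+v_nG_n^+(v_n)$ and $Q=\rho_n(v_n)$. By \eqref{wt} with $K=0$ and Lemma \ref{l:chain}, $y(t)=\|v_n(t)\|_\infty$ is bounded on $[0,T]$ and satisfies
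\[
y(t)\le\Gamma^n+3\int_0^ty(s)\kappa(y(s))ds,\qquad\text{with }\Gamma^n\ge1,\quad\sup_n\E\Gamma^n<\infty.
\]
Hence $\int_{\Gamma^n}^{y(t)}dr/(r\kappa(r))\le3T$. If the Osgood integral diverges, $\sup_{t\le T}\|v_n(t)\|_\infty$ is bounded in probability uniformly in $n$, and we conclude as in Section \ref{s:exist}.

If the integral converges, we use Kaplan's argument \cite{Kap}. Take $\bL=\Delta$ with normal reflection, $G=\kappa(|r|)$, $b=g=0$, $\rho=0$, and $h$ a large positive constant. A locally bounded solution is nonnegative by \eqref{expl}. Let $e>0$ be the principal Dirichlet eigenfunction, with $\ip e1=1$ and $\Delta e=-\lambda_1e$. Then $y=\ip ev$ satisfies
\[
y'=-\lambda_1y+\ip e{v\kappa(v)}\ge-\lambda_1y+\tfrac y2\kappa(\tfrac y2),
\]
because $\ip e{v\one_{\{v\ge y/2\}}}\ge y/2$. For large $h$, this forces blow-up in finite time. \qed

\section{Continuity and boundary values}\label{s:bdry}

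We obtain the regularity of $X^*$ by counting excursions of the forward process.

\begin{lemma}\label{l:dec}
There is $\alpha_1>0$ such that $\bS(t)1\le Ct^{-\nu-1}\delta^{\alpha_1}$ $\pi$-a.e., for $0<t\le1$.
\end{lemma}

\begin{proof}
Let $r\le1$, and let $\phi\ge0$ be bounded and vanish on $\{\delta>r\}$. Put $m(t)=\max_{\tau(t)\le s\le t}\delta(X(s))$. By time reversal,
\[
\E[\phi(X(t));m(t)\ge R]=\E\Bigl[\phi(X^*(0));\max_{s\le\gamma^*\wedge t}\delta(X^*(s))\ge R\Bigr],
\]
which increases with $t$ to a limit $J(R)\le\|\phi\|_1$. We claim that there are $c_0>0$ and $r_2\in(0,r_0/2]$, independent of $\phi$ and $r$, such that
\begin{equation}\label{contr}
(1+c_0)J(2R)\le J(R),\qquad4r\le R\le r_2.
\end{equation}

Let $w(x)=\E_x\int_0^{\gamma\wedge\theta_{2R}}\phi(X(s))ds$. Then $w\ge0$, and $\bL w=0$ on $\{R/4<\delta<2R\}$. Start from $x$ with $\delta(x)=R$, and let $\gamma'$ be the first return to $\{\delta=R\}$ after $\gamma$. By Lemma \ref{l:bar}, there is a constant $\Lambda$ such that, with probability at least $\frac18$, we have $\gamma<\theta_{2R}$ and $|X(\gamma')-x|\le\Lambda R$. Along the segment from $x$ to such a point, the signed distance to $\partial D$ differs from $R$ by at most $C\Lambda^2R^2$, which is at most $R/4$ if $r_2$ is small. A Harnack chain of bounded length along the segment gives
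\begin{equation}\label{ret}
\E_x[w(X(\gamma'));\gamma<\theta_{2R}]\ge c_0w(x),\qquad\delta(x)=R.
\end{equation}

For the stationary process, let $t_0'=\theta_{2R}$, let $t_k$ be the first time after $t'_{k-1}$ with $\delta(X)=R$, and let $t_k'$ be the next time with $\delta(X)=2R$. If $\phi(X(t))>0$ and $m(t)\ge2R$, then $t$ lies in some $[t_k,t_k')$, before any boundary visit in that interval. Therefore
\[
\int_0^T\E[\phi(X(t));m(t)\ge2R]dt\le\sum_{k\ge1}\E[w(X(t_k));t_k\le T].
\]
If $X$ does visit $\partial D$ during $[t_k,t'_k]$, then $R\le m(t)<2R$ from its next return to $\{\delta=R\}$ until its next exit from $\{0<\delta<2R\}$. So \eqref{ret} gives
\[
c_0\sum_{k\ge1}\E[w(X(t_k));t_k\le T]\le\int_0^T\E[\phi(X(t));R\le m(t)<2R]dt+CR^2\sup\phi.
\]
The last term accounts, by Lemma \ref{l:bar}, for the interval $[t_k,t_k']$ that contains $T$. Dividing by $T$ and letting $T\to\infty$ gives $c_0J(2R)\le J(R)-J(2R)$, which is \eqref{contr}.

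Iteration gives $J(R)\le C(r/R)^{\alpha_0}\|\phi\|_1$ for all $R\le r_2$, with some $\alpha_0\in(0,1]$. By \eqref{cond} and Lemma \ref{l:bar},
\begin{align*}
\ip\phi{\bS(t)1}=\E[\phi(X(t));\gamma>t]&\le J(R)+\E[\phi(X(t));\theta_R>t/2,\ \tau(t)\le t/2]\\
&\le C\bigl((r/R)^{\alpha_0}+R^2t^{-\nu-1}\bigr)\|\phi\|_1.
\end{align*}
Take $R=r_2\sqrt r$ and let $r$ run through the numbers $2^{-j}$. This proves the lemma with $\alpha_1=\alpha_0/2$.
\end{proof}

The next lemma is a form of the continuity of normalized adjoint solutions \cite{Bau,Esc}. We prove it directly.

\begin{lemma}\label{l:fel}
For $t>0$, $\bS(t)$ is a bounded operator from $L^1(\pi)$ to $C_b(D)$.
\end{lemma}

\begin{proof}
Fix $y\in D$, and choose $\epsilon<r_1$ and $R_0$ with $B_{4R_0}(y)\subset\{\delta>\epsilon\}$. For small $r$, let $\phi_1,\phi_2\ge0$ be bounded and vanish outside $B_r(y)$, with $\|\phi_j\|_1=1$. Put $w_j=\bK\phi_j$; these functions are positive in $D$ by the strong maximum principle. We show that
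\begin{equation}\label{green}
\|w_1-w_2\|_1\to0\quad\text{as }r\to0,\text{ uniformly in }\phi_1,\phi_2.
\end{equation}

Let $m(R)$ and $M(R)$ be the infimum and supremum of $w_1/w_2$ on $D\setminus B_R(y)$, for $r\le R\le2R_0$. By the maximum principle they are attained on $\partial B_R(y)$. Letting $T\to\infty$ in \eqref{up} shows that $m(R)\le1\le M(R)$.

If $d\ge2$, Harnack's inequality on spheres gives $M(2r)\le Cm(2r)\le C$. Applied to $w_2$ and to $w_1-m(R)w_2$ on $\partial B_{2R}(y)$, it gives
\[
M(2R)-m(R)\le C(m(2R)-m(R)),\qquad R\le R_0.
\]
So $M-m$ shrinks by the factor $1-1/C$ when $R$ doubles. If $d=1$, the ratio $w_1/w_2$ is constant on each side of $B_r(y)$. Also $w_j(y\pm r)\ge p_rw_j(y\mp r)$, where $p_r\to1$ is the smaller of the two probabilities of crossing $B_r(y)$ before $\gamma$. In both cases, $M(R)-m(R)\to0$ as $r\to0$ with $R$ fixed.

Split the time integral defining $\bK$ at $s\le1$. Lemma \ref{l:ker} gives $\int_Ew_jd\pi\le s+Cs^{-\nu}\pi(E)$ for Borel $E$. Hence
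\[
\|w_1-w_2\|_1\le C(M(R)-m(R))+2s+Cs^{-\nu}\pi(B_R(y)).
\]
Letting $r$, $R$ and $s$ tend to zero in this order proves \eqref{green}.

Put $\bK^*=\int_0^\infty\bS(s)ds$ and let $\psi$ be bounded. Since $\ip{\phi_1-\phi_2}{\bK^*\psi}=\ip{w_1-w_2}\psi$, the essential oscillation of $\bK^*\psi$ on $B_r(y)$ tends to zero for every $y$. So $\bK^*\psi$ has a continuous version. The same then holds for
\[
\frac1s\int_t^{t+s}\bS(r)\psi\,dr=\frac1s\bK^*\bigl(\bS(t)\psi-\bS(t+s)\psi\bigr).
\]
By \eqref{ultra} and strong continuity, this converges to $\bS(t)\psi$ in $L^\infty(\pi)$ as $s\to0$. Since $\pi$ has full support, $C_b(D)$ is closed in $L^\infty(\pi)$. Finally, \eqref{ultra} extends the conclusion to $\psi\in L^1(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bdry}]
On $[\tau(t),t]$, the increments of $X$ are those of $\int\sigma(X)dB+\int c(X)ds$. Lemma \ref{l:chain} therefore gives
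\begin{equation}\label{disp}
\E^*_x\bigl[|X^*(\gamma^*)-x|;\gamma^*<s\bigr]\le Cs^{1/8}\quad\pi\text{-a.e.},\qquad0<s\le1.
\end{equation}
With Lemma \ref{l:dec}, the expectation in part a) is at most $Cs^{1/8}+Cs^{-\nu-1}\delta(x)^{\alpha_1}$. Choosing a rational $s$ comparable to $\delta(x)^{\alpha_1/(2\nu+2)}$ proves a).

For b), apply Lemma \ref{l:lin} with $q=0$, $F=f(v)$ and $Q=\rho(v)$. The weight $A(t)=\xi(t)+N(t)-N(\tau(t))$ satisfies $\E^tA(t)=v(t,X(t))$ and
\[
A(t)=A(t-s)\one_{\{\tau(t)\le t-s\}}+g(X(\tau(t)))\one_{\{\tau(t)>t-s\}}+N(t)-N(\tau(t)\vee(t-s)).
\]
By Lemma \ref{l:sup} and its proof, $\E[|N|_T^{8\nu}|\cF]<\infty$. Applying $\E^t$, \eqref{mk} and Lemma \ref{l:chain}, we find a finite random variable $\Gamma'$ with
\begin{equation}\label{appr}
\|v(t)-\bS(s)v(t-s)-g_s\|_\infty\le\Gamma's^{1/8},\qquad0<s\le t\le T.
\end{equation}
By $L^1$-continuity, this holds almost surely for all rational $s$ and all $t$ at once.

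By \eqref{disp}, $|g_s|\le Cs^{1/8}/\delta$. By Lemma \ref{l:fel}, $\bS(s)v(t-s)(x)$ is continuous in $(t,x)$. So \eqref{appr} shows that these functions converge to a version of $v$ as $s\to0$, uniformly on compact subsets of $(0,T]\times D$.

If $g$ is continuous, let $\bar g\in C(\overline D)$ extend it. By \eqref{appr}, for almost every $x$,
\[
|v(t,x)-\bar g(x)|\le\Gamma's^{1/8}+(\Gamma_T+\|\bar g\|_\infty)\bS(s)1(x)+\E_x^*|\bar g(X^*(\gamma^*))-\bar g(x)|.
\]
By Lemma \ref{l:dec} and part a), the essential supremum of the last two terms over $\{\delta<\epsilon\}$ tends to zero with $\epsilon$. Since $v$ is continuous and $s$ is arbitrarily small, $v(t,x)-\bar g(x)\to0$ as $\delta(x)\to0$, locally uniformly in $t>0$.
\end{proof}

\section{The two weak equations}\label{s:weak}

Throughout this section, for an admissible field $v$ we put $u=\cM(f(v),\rho(v))$. To identify $v$ with the density of Theorem \ref{t:sys}, it suffices to show that $v=u$ almost everywhere.

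\subsection{Proof of Theorem \ref{t:w1}}

\subsubsection{Derivation of \eqref{w1}}

\begin{lemma}\label{l:w1}
If \eqref{FQ} holds, then \eqref{w1} holds with $\cM(F,Q)$, $F$ and $Q$ in place of $v$, $f(v)$ and $\rho(v)$.
\end{lemma}

\begin{proof}
By stopping, assume that the integral in \eqref{FQ} is bounded. We work in the filtration $\{\cF_t\vee\cF_t^X\}$. The continuous semimartingale $M(t)=\varphi(X(t),t)$ vanishes whenever $X(t)\in\partial D$. Put $\tau^-(t)=0\vee\sup\{s<t:X(s)\in\partial D\}$. For locally bounded predictable $k$, we have the Az\'ema--Yor balayage formula \cite[Section VI.4]{RY}
\[
k(\tau^-(t))M(t)=k(0)M(0)+\int_0^tk(\tau^-(s))dM(s).
\]
Indeed, if $k=\one_{[0,\theta]}$ for a stopping time $\theta$, then $k\circ\tau^-=\one_{[0,\theta']}$ with $\theta'=\inf\{s>\theta:X(s)\in\partial D\}$. The formula then holds because $M(\theta')=0$, and the general case follows by a monotone class argument.

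Take $k(0)=h(X(0))$ and $k(s)=g(X(s))-N(s)$ for $s>0$, with $g=0$ in $D$. The solution of \eqref{lin} with $q=0$ is $A(t)=k(\tau(t))+N(t)$. The times $\tau(t)$ and $\tau^-(t)$ differ for only countably many $t$, and $M$ vanishes at each of them. Also $[M,N]=0$. Hence
\[
A(t)M(t)=h(X(0))M(0)+\int_0^tA\,dM+\int_0^tM\,dN,
\]
where $dM=(\bL+\partial)\varphi\,ds+\nabla\varphi^T\sigma\,dB+\eta\cdot\nabla\varphi\,dL$.

Now condition on $\cF$. The $dB$ integral drops out, since $B$ is independent of $\cF$ and $\sup_{s\le t}|A(s)|$ is integrable. In the $dL$ integral $A(s)=g(X(s))$, so \eqref{beta} gives the boundary term. Lemma \ref{l:lin} and the Fubini theorems identify the other terms.
\end{proof}

In particular, every mild solution solves \eqref{w1}.

\subsubsection{Proof of uniqueness in Theorem \ref{t:w1}}

Let $v$ be an admissible solution of \eqref{w1}, and put $w=v-u$ and $\bar w(t)=\int_0^tw(s)ds$. Let $C_0^2$ be the separable space of functions in $C^2(\overline D)$ that vanish on $\partial D$. By Lemma \ref{l:w1}, almost surely and for almost every $t$,
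\begin{equation}\label{hom}
\ip\varphi{w(t)}=\ip{\bL\varphi}{\bar w(t)}\qquad\text{for all }\varphi\in C^2_0.
\end{equation}
Fix such a sample point. Suppose that, for the same $t$, \eqref{hom} extends to all $\varphi\in\cD(\bA^0)$, on which $\bA^0\varphi=\bL\varphi$ almost everywhere. Then $s\mapsto\ip{\bT^0(T-s)\varphi}{\bar w(s)}$ is absolutely continuous on $[0,T]$ with derivative zero. So $\ip\varphi{\bar w(T)}=0$ for all $T$ and all $\varphi\in\cD(\bA^0)$, which gives $w=0$.

Under the core hypothesis the extension is immediate, and this proves b).

For a), put $p=1+1/(2\nu)$. By \eqref{ultra} and interpolation, the norm of $\bS(t):L^1(\pi)\to L^p(\pi)$ is at most $C_Tt^{-\nu(1-1/p)}$, which belongs to $L^p(0,T)$. Young's convolution inequality shows that $u\in L^p([0,T]\times D,dt\times\pi)$. Since $\Phi(r)/r$ is nondecreasing, for large $\lambda$ we have
\[
\mathcal E(\lambda):=\int_0^T\!\!\int(|w|-2\lambda)^+d\pi\,ds\le\frac\lambda{\Phi(\lambda)}\int_0^T\!\!\int\Phi(|v|)d\pi\,ds+\lambda^{1-p}\int_0^T\|u\|_p^p\,ds.
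\]
Because $i(\Phi)>1$, there is $\epsilon>0$ with $\liminf_{\lambda\to\infty}\lambda^\epsilon\mathcal E(\lambda)=0$.

Given $\varphi\in\cD(\bA^0)$, let $\varphi_\lambda\in C^2_0$ be the approximations of Lemma \ref{l:app}, and put $e_\lambda=\bL(\varphi-\varphi_\lambda)$. For $t\le T$,
\[
|\ip{e_\lambda}{\bar w(t)}|\le2\lambda T\|e_\lambda\|_1+\|e_\lambda\|_\infty\mathcal E(\lambda)\le CT\lambda^{-1/2}+C\lambda^\epsilon\mathcal E(\lambda).
\]
The right side tends to zero along a sequence of $\lambda$, and $\varphi_\lambda\to\varphi$ uniformly. So \eqref{hom} extends to $\varphi$. \qed

\subsubsection{Proof of nonuniqueness in Theorem \ref{t:w1}}

We use a rotation-invariant perturbation of the Laplacian, as in \cite{JMV}. Let $i(\Phi)=1$ and $\Lambda(r)=\Phi(r)/r$. Then
\[
\ell_0(s)=\log^+\Lambda(e^{(d+2)s})+2\log(1+s)
\]
is $o(s)$. Its least concave majorant $\ell_1$ on $[0,\infty)$ is unbounded, and $\ell_1'$ decreases to zero. Define $\ell$ by letting $\ell(0)=0$ and letting $\ell'$ be the convolution of $2\ell_1'\one_{[s_0,\infty)}$ with a fixed smooth probability density supported in $[0,1]$. Then $\ell$ is smooth, vanishes on $[0,s_0]$, and exceeds $\ell_0$ for large $s$. Its first two derivatives tend to zero, and they are uniformly small if $s_0$ is large.

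For $0<r\le1$, with $\ell$ and its derivatives evaluated at $\log(1/r)$, put
\[
\phi_0(r)=r^2e^\ell,\qquad j(r)=\frac{(2-\ell')(1-\ell')+\ell''}{2+(d-1)\ell'},\qquad
\omega(r)=\exp\Bigl(-\int_r^1\frac{(d-1)j(s)}sds\Bigr).
\]
Choose $s_0$ so that $\ell'\le1$ and $\frac12\le j\le d/(d-1)$. On the unit ball, with $x=r\vartheta$ in polar coordinates, let
\[
a(x)=2\vartheta\vartheta^T+2j(r)(I-\vartheta\vartheta^T),\qquad a(0)=2I,
\]
and $\sigma=a^{1/2}$. Then
\[
\bL=\partial_r^2+j(r)\Bigl(\frac{d-1}r\partial_r+\frac1{r^2}\Delta_\vartheta\Bigr).
\]
The matrix $a$ is positive definite, and it is continuous because $j(0+)=1$. With normal reflection, Condition \ref{c:diff} holds by the existence and uniqueness theorem of Stroock and Varadhan \cite{SV}.

Averaging over rotations, we may take $\pi$ rotation invariant. It is absolutely continuous by Lemma \ref{l:pi}. Testing $\int\bL\varphi\,d\pi=0$ with radial functions that are constant near $r=0$ and near $r=1$ shows that $\pi$ is a multiple of $\omega(r)dr\,d\vartheta$.

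Let $Y(\vartheta)=\vartheta_1\vartheta_2$, so that $\Delta_\vartheta Y=-2dY$. On functions $\phi(r)Y(\vartheta)$, the operator $\bL$ acts through
\[
\mathcal L\phi=\omega^{-1}(\omega\phi')'-2d\,jr^{-2}\phi.
\]
We have $r\phi_0'=(2-\ell')\phi_0$ and $r^2\phi_0''=((2-\ell')(1-\ell')+\ell'')\phi_0$, so $\mathcal L\phi_0=0$ by the choice of $j$. A second solution, which vanishes at $r=1$, is
\[
\psi(r)=\phi_0(r)\int_r^1\frac{ds}{\omega(s)\phi_0(s)^2}.
\]
Since $r(\omega\phi_0^2)'\ge2\omega\phi_0^2$, the integral is at most $r/(\omega(r)\phi_0(r)^2)$. Together with $\omega\ge r^d$, this gives
\begin{equation}\label{psi}
0\le\omega\psi\le r^{-1}e^{-\ell},\qquad|\omega\psi'|\le Cr^{-2}e^{-\ell},\qquad\psi\le r^{-d-1}.
\end{equation}
Put $w_0=\psi Y$. Then $w_0\in L^1(\pi)$, and for every $k>0$,
\begin{equation}\label{orl}
\int\Phi(k|w_0|)d\pi\le Ck\int_0^\infty\Lambda(ke^{(d+1)s})e^{-\ell(s)}ds<\infty.
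\end{equation}

Let $\varphi\in C_0^2$ and $\phi(r)=\int\varphi(r\vartheta)Y(\vartheta)d\vartheta$. Then $\phi(1)=0$. Since $Y$ is orthogonal to affine functions, $\phi(r)=O(r^2)$ and $\phi'(r)=O(r)$. By \eqref{psi},
\[
\int_\epsilon^1\psi\,\mathcal L\phi\,\omega\,dr=\bigl[\omega(\psi\phi'-\psi'\phi)\bigr]_\epsilon^1=O\bigl(e^{-\ell(\log(1/\epsilon))}\bigr)\to0.
\]
Thus $\ip{\bL\varphi}{w_0}=0$ for all $\varphi\in C^2_0$.

It follows that the constant path $w_0$ solves \eqref{w1} with $f$, $\rho$ and $g$ equal to zero and initial value $w_0$. So does $\bS(t)w_0$, by Lemma \ref{l:w1} and approximation of $w_0$ by bounded functions. Hence
\[
w(t)=w_0-\bS(t)w_0
\]
solves the same equation with initial value zero, and it is continuous in $L^1(\pi)$. It is not identically zero, since $\|\bS(t)w_0\|_1\le\|w_0\|_1\sup_xP_x\{\gamma>t\}\to0$. By Jensen's inequality, \eqref{orl} also holds for $\bS(t)w_0$, uniformly in $t$.

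Now let $G=0$, let $\rho$ be independent of $r$, and let $v$ be the bounded solution of Theorem \ref{t:sys}. Then $v+\lambda w$ is an admissible solution of \eqref{w1} in $L^\Phi$ for every $\lambda\in\R$. \qed

\subsection{Proof of Theorem \ref{t:w2}}

Let $\varphi\in\mathcal T$ and $\psi=-(\bA+\partial)\varphi$. Dynkin's formula at time $\gamma$ gives
\[
\widetilde\varphi(s)=\int_s^\infty\bT^0(t-s)\psi(t)dt.
\]
By the ordinary and stochastic Fubini theorems, the last two terms of \eqref{w2} add up to $\int_0^\infty\ip{\psi(t)}{u(t)-u_0(t)}dt$. So, for admissible $v$, \eqref{w2} is equivalent to
\begin{equation}\label{dual}
\int_0^\infty\ip{\psi(t)}{v(t)-u(t)}dt=0.
\end{equation}
In particular, a mild solution solves \eqref{w2}.

Conversely, let $\chi\in C_c^\infty(0,\infty)$ and $\phi\in\cD(\bA)$. The function $\varphi(s)=\int_0^\infty\chi(s+r)\bT(r)\phi\,dr$ belongs to $\mathcal T$, and for it $\psi(s)=\chi(s)\phi$. Since $\cD(\bA)$ is dense in $C(\overline D)$, countably many instances of \eqref{dual} give $v=u$ almost everywhere. \qed

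\appendix
\section{Appendix}

\subsection{Results on the Dirichlet problem}\label{a:pde}

The following facts hold for continuous, uniformly elliptic coefficients. In each case, the solution of the differential equation is identified with the stated expectation by Krylov's It\^o formula for Sobolev functions \cite[Theorem 2.10.1]{Kry}.

Let $O\subset D$ be open and of class $C^2$, let $\gamma_O$ be the exit time from $O$, and let $\phi$ be bounded and Borel. Then $w(x)=\E_x\int_0^{\gamma_O}\phi(X(s))ds$ belongs to $W^{2,p}(O)$ for all $p<\infty$, vanishes on $\partial O$, and solves $\bL w=-\phi$ \cite[Theorem 9.15]{GT}. In particular, $\sup_x\E_x\gamma<\infty$. By \cite[Lemma 9.17]{GT} and Sobolev embedding, every $w\in W^{2,d+1}(D)$ that vanishes on $\partial D$ satisfies
\begin{equation}\label{c1}
\|w\|_{C^1(\overline D)}\le C\|\bL w\|_{L^{d+1}(D)}.
\end{equation}

For $\phi\in C_c^\infty(D)$, the function $u=\bT^0(t)\phi$ belongs to $W^{1,2}_p((0,T)\times D)$ for all $p,T<\infty$, is continuous on $[0,T]\times\overline D$, and solves $\partial u=\bL u$ \cite[Theorem IV.9.1]{LSU}. Thus $\bT^0$ is strongly continuous on $C_0(D)$. If $\varphi\in\cD(\bA^0)$, then $\varphi=-\bK\bA^0\varphi$. Hence $\varphi\in W^{2,p}(D)$ for all $p<\infty$, and $\bL\varphi=\bA^0\varphi$ almost everywhere.

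The Harnack inequality of Krylov and Safonov \cite{KS} reads as follows. If $B_{2r}(x)\subset D$ and $u\ge0$ is a $W^{1,2}_{d+1}$ solution of $\partial u=\bL u$ in $(t-r^2,t+2r^2)\times B_{2r}(x)$, then
\begin{equation}\label{har}
u(t,x)\le C\inf_{y\in B_r(x)}u(t+r^2,y).
\end{equation}
For $u$ independent of $t$, this is the elliptic Harnack inequality.

\subsection{Approximation by $C^2$ test functions}

\begin{lemma}\label{l:app}
Let $\varphi\in\cD(\bA^0)$ and $\epsilon>0$. There are $\varphi_\lambda\in C_0^2$, $\lambda\ge1$, that converge uniformly to $\varphi$ as $\lambda\to\infty$ and satisfy
\[
\|\bL(\varphi-\varphi_\lambda)\|_\infty\le C\lambda^\epsilon,\qquad\|\bL(\varphi-\varphi_\lambda)\|_1\le C\lambda^{-3/2}.
\]
\end{lemma}

\begin{proof}
The theorem of DeVore and Scherer \cite{DS} bounds the $K$-functional at $s$ of a function $\phi$, for the couple $(W^{2,1}(\R^d),W^{2,\infty}(\R^d))$, by $C\sum_{|k|\le2}\int_0^s(D^k\phi)^*$. Here the star denotes decreasing rearrangement. By H\"older's inequality, for $\phi\in W^{2,p}(\R^d)$ and $0<s\le1$ there is therefore $\phi^s$ with
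\begin{equation}\label{kf}
\|\phi-\phi^s\|_{W^{2,1}}+s\|\phi^s\|_{W^{2,\infty}}\le Cs^{1-1/p}.
\end{equation}

Decompose $\varphi$ by a partition of unity. For a piece that meets $\partial D$, flatten the boundary by a $C^2$ chart and extend the piece by odd reflection. The extension is in $W^{2,p}$ because the trace is zero. Apply \eqref{kf}, multiply by an even cutoff equal to one on the support, mollify at a sufficiently small scale, and take the odd part. These operations preserve \eqref{kf} up to a constant. Interior pieces are treated in the same way without reflection. Returning to $D$ and summing, we obtain $\varphi^s\in C_0^2$ that satisfies \eqref{kf} on $D$.

Since $\bL\varphi$ is bounded, $e=\bL(\varphi-\varphi^s)$ satisfies $\|e\|_{L^\infty(D)}\le Cs^{-1/p}$ and $\|e\|_{L^1(D)}\le Cs^{1-1/p}$. Hence $\|e\|_{L^{d+1}(D)}\le Cs^{1/(d+1)-1/p}$. Take $s=\lambda^{-2(d+1)}$, and $p$ so large that $2(d+1)/p\le\epsilon\wedge\frac12$. Lemma \ref{l:pi} gives the two bounds, and \eqref{c1} gives uniform convergence.
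\end{proof}

\end{document}
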